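\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Homeomorphism types and additive complexity]
{On homeomorphism types of sets of bounded additive complexity and of their limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that lists of real polynomials in $k$ variables, of total additive
complexity at most $a$, have at most $2^{2^{O(k)}a^8}$ types under
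homeomorphisms of $\R^k$. Thus, in each fixed dimension, the number of
topological types is singly exponential in the additive complexity. Such a bound
was previously known for homotopy types. The same bound holds for Hausdorff
limits of sets of bounded additive complexity, even when the degrees tend to
infinity. The doubly exponential dependence on $k$ cannot be removed.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Khovanski\u{\i}'s theory of fewnomials \cite{Kho} bounds the Betti numbers of a
real algebraic set in terms of the number of additions needed to compute its
equations, whatever their degrees. Benedetti and Risler \cite{BR} conjectured that
a bound on the numbers of additions and variables leaves only finitely many
topological types. This was proved by Coste \cite{Coste} and van den Dries
\cite{Dries}, without an estimate for the number of types.

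Estimates have since been found for the coarser classification up to homotopy.
Basu and Vorobjov \cite{BV} obtained the bound $2^{O(k+a)^8}$ for $k$ variables and
$a$ additions when divisions are forbidden. Barone and Basu \cite{BB} obtained
$2^{(k+a)^{O(1)}}$ when they are allowed. Both papers introduce homotopy types as a
substitute for homeomorphism types, for which good bounds were missing. The
purpose of this paper is to supply such bounds.

\subsection{Bounding the number of topological types}

\begin{definition}
A polynomial $P\in\R[X_1,\dots,X_k]$ has \emph{additive complexity} at most $a$ if,
for some $b\le a$, there are non-zero rational functions $Q_1,\dots,Q_b$ with the
following properties. Each $Q_j$ is a real linear combination of two Laurent
monomials in $X_1,\dots,X_k,Q_1,\dots,Q_{j-1}$, and $P$ is a real multiple of a
Laurent monomial in $X_1,\dots,X_k,Q_1,\dots,Q_b$.
\end{definition}

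\begin{definition}
Two lists $(P_1,\dots,P_m)$ and $(P'_1,\dots,P'_m)$ of polynomials on $\R^k$ have
the same \emph{topological type} if there is a homeomorphism $h$ of $\R^k$ with
$\sign P_i=\sign (P'_i\circ h)$ for all $i$. We denote by $T(k,a)$ the number of
topological types of lists of at most $k+a$ polynomials whose additive
complexities have sum at most $a$.
\end{definition}

Some restriction on the length is needed for $T(k,a)$ to be finite. Ours is
harmless: at most $a$ members of a list are not monomials, and the signs of all
monomials are determined by those of $X_1,\dots,X_k$. Lists of the same topological
type define homeomorphic sets under every Boolean formula, so they have the same
homotopy type in the sense of \cite{BV,BB}.

Our main result is the following. All implied constants in this paper are absolute.

\begin{theorem}\label{thm:main}
For all $k,a\ge1$,
\[
T(k,a)\le 2^{2^{O(k)}a^8}.
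\]
\end{theorem}

For fixed $k$ this has the same form as the bound of \cite{BV} on homotopy types,
including the exponent $8$. We do not claim that this exponent is optimal.
However, the double exponential in $k$ is necessary.

\begin{proposition}\label{prop:lower}
There is a constant $C$ such that $T(k,a)\ge 2^{2^m}$ whenever $m\ge1$,
$k\ge4m+1$ and $a\ge Cm$.
\end{proposition}

The lists $(X_1-c_1,\dots,X_1-c_a)$ show that $T(k,a)\ge a!$. Consequently
\[
\log\log T(k,a)=\Theta(k+\log a)\qquad\text{for } a\ge\max(k,3).
\]

To our knowledge, no singly exponential bound in $a$ was known for $T(k,a)$ with
$k$ arbitrary but fixed. The effective o-minimality theorem of Berarducci and
Servi \cite{BeS} gives recursive bounds without an explicit growth rate. The
bounds of sharp o-minimality \cite{BiV,BCN} are polynomial in a degree parameter
for a fixed format, and here $a$ is part of the format. The cylindrical
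decompositions of Gabrielov and Vorobjov \cite{GV01} apply to restricted Pfaffian
functions. Their size is doubly exponential in the total number of variables,
which in our problem would include all coefficients and exponents.

\subsection{Topological types of limits}
As in \cite{BB}, the proof passes through Hausdorff limits. We use a class of
limits large enough to contain every set that occurs in the argument.

\begin{definition}
A \emph{circuit} is a finite sequence of nodes. Each node is a variable, a real
constant, the sum or product of two earlier nodes, or the exponential of an
earlier node. Its \emph{size} is the number of nodes, variables included. An
\emph{exponential set of size $s$} is a set
\[
\{x\in\R^n\mid \exists w\ F(x,w)=0\},
\]
where $F$ is computed by a circuit of size at most $s$ in the variables $x,w$. A
\emph{limit set of size $s$} is a compact set which is empty or is a Hausdorff limit
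of exponential sets of size $s$.
\end{definition}

Recall that a CW complex is \emph{regular} if all its characteristic maps can be
chosen to be embeddings.

\begin{theorem}\label{thm:limits}
Consider lists $(A_1,\dots,A_m)$ of limit sets in $\R^k$ whose sizes have sum at
most $s$.
\begin{enumerate}
\item For each such list, some closed ball has a regular CW structure with at most
$2^{2^{O(k)}s^2}$ cells in which all the $A_i$ are subcomplexes.
\item Up to homeomorphisms of $\R^k$, there are at most $2^{2^{O(k)}s^4}$ such lists.
\end{enumerate}
\end{theorem}

Betti numbers of Hausdorff limits were bounded by Zell \cite{Zell}. Homotopy types
of limits of one-parameter semi-algebraic families were counted in \cite{BB}. The
first part of the next corollary counts homeomorphism types, and it allows
arbitrary sequences, in which the degrees need not stay bounded.

\begin{corollary}\label{cor}
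\leavevmode
\begin{enumerate}
\item Consider the subsets of $\R^k$ defined by quantifier-free formulas with at most
$k+a$ atoms, of total additive complexity at most $a$ (counted with repetition).
The Hausdorff limits of uniformly bounded sequences of such sets have at most
$2^{2^{O(k)}a^8}$ types under homeomorphisms of $\R^k$.
\item For $d\ge1$, the limit sets of size $s$ and dimension at most $d$, in any
ambient dimension, have at most $2^{2^{O(d)}s^4}$ homeomorphism types.
\end{enumerate}
\end{corollary}

In Section \ref{sec:tower} we construct a cylindrical decomposition whose walls are
limit sets of controlled size. In Section \ref{sec:proofs} we count the
combinatorial types of these decompositions and deduce the results above.

\section{Cylindrical decompositions defined by limit sets}\label{sec:tower}

Throughout, \emph{definable} means definable with parameters in the real
exponential field $\R_{\exp}$, or in an elementary extension of it. These structures
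are o-minimal \cite{W96}, and we use the basic theory in \cite{Dries} freely. For
$H\subset\R^{n}\times\R$ and $y\in\R^n$ we write $H(y)=\{z\mid (y,z)\in H\}$.

\begin{definition}
Let $\C_0=\{\R^0\}$. A sequence of compact definable sets $H_j\subset\R^j$,
$1\le j\le k$, is a \emph{tower} if the following holds successively for
$j=1,\dots,k$. Over each $C\in\C_{j-1}$, the set $H_j$ is the union of the graphs of
continuous functions $h_1<\dots<h_r$ on $C$, where $r\ge0$ depends on $C$. We then
let $\C_j$ consist of these graphs and of the $r+1$ bands into which they cut
$C\times\R$, for all $C$. The elements of $\C_k$ are the \emph{cells} of the tower.
\end{definition}

In this section we prove the following.

\begin{proposition}\label{prop:tower}
Let $A_0,\dots,A_m\subset\R^k$ be limit sets whose sizes have sum at most $s$.
After a linear change of coordinates, there is a tower $H_1,\dots,H_k$ of limit
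sets of size $2^{O(k)}s$ such that each $A_i$ is a union of cells.
\end{proposition}

\subsection{Outline of the proof}
The usual construction partitions $\R^{j-1}$ according to the number of points in
the fibers of $H_j$. We cannot afford to describe these loci, since that number may
be exponentially large. Instead we construct, over a non-archimedean extension of
$\R$, a set which contains no real point but meets every path along which the
fibers degenerate. We call it a barrier, and its standard part is $H_{j-1}$. Each
step multiplies the size by a constant only.

Approximating boundaries by limits of critical loci is an idea from Wilkie's
theorem of the complement \cite{W99}. The use of good directions is standard in
proofs of the triangulation theorem \cite{Dries}.

\subsection{Preliminaries}
The gradient of a function computed by a circuit of size $s$ is computed by a
circuit of size $O(s)$. This follows by applying the chain rule backwards through
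the circuit, as in \cite{BaS}. The \emph{shape} of a circuit is what remains when the
values of its constants are forgotten. There are $2^{O(s^2)}$ shapes of size at
most $s$.

\begin{lemma}\label{lem:formula}
Let $\phi$ be a formula built with $\wedge,\vee,\exists$ from atoms $f=0$, $f\ge0$
and $u\in A$, where $f$ is given by a circuit and $u$ is a tuple of variables. Let
$\sigma$ be the number of variables plus the sum of the sizes of all occurrences of
atoms.
\begin{enumerate}
\item If the sets $A$ are exponential sets, then $\phi$ defines an exponential set of
size $O(\sigma)$.
\item If the sets $A$ are limit sets and all variables range over an interval
$[-R,R]$, then $\phi$ defines a limit set of size $O(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), replace $f\ge0$ by $\exists w\,(f-w^2=0)$ and move the quantifiers to the
front. Then use sums of squares for conjunctions and products for disjunctions.

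For (2), let $X$ be the set defined by $\phi$, which we may assume non-empty. Define
$X_\eta$ by replacing each $A$ by its closed $\eta$-neighborhood. The compact sets
$X_\eta$ decrease to $X$ as $\eta\to0$, so they converge to $X$. For each $A$ choose an
exponential set $Z$ of the same size at Hausdorff distance less than $\eta$ from $A$
(empty if $A$ is), and replace $u\in A$ by
\[
\exists u'\ (u'\in Z\ \wedge\ |u-u'|^2\le\eta^2).
\]
By (1) the resulting set is exponential of size $O(\sigma)$, and it lies between $X$
and $X_{2\eta}$.
\end{proof}

\begin{lemma}\label{lem:penalty}
Let $A\subset\R^n$ be a non-empty limit set of size $s$, and let $\delta>0$. There are
$\rho,\eps>0$ and a circuit $F$ of size at most $s$ such that the function
\begin{equation}\label{eq:Phi}
\Phi(v)=F(x,w)^2+(|v|^2-\rho^2)^2,\qquad v=(x,w,w_0),
\end{equation}
has the following properties, where $x(v)$ denotes the first $n$ coordinates of $v$.
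\begin{enumerate}
\item Every point of $A$ is within $\delta$ of $x(v)$ for some zero $v$ of $\Phi$.
\item If $\Phi(v)\le\eps$, then $x(v)$ is within $\delta$ of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ define an exponential set at Hausdorff distance less than $\delta/2$ from $A$.
By compactness of $A$, finitely many zeros $(x,w)$ of $F$ suffice to approximate all
points of $A$ within $\delta$. Any $\rho$ exceeding their norms gives (1). Since $\Phi$ is
proper, (2) holds for small $\eps$.
\end{proof}

\begin{notation}
Fix an $|\R|^+$-saturated elementary extension $\K$ of $\R_{\exp}$. The extension to
$\K$ of a definable set or map $A$ is denoted by $A^*$. We call $Z\subset\K^n$
\emph{$\R$-bounded} if it lies in a ball of real radius about the origin. In that case
$\st Z\subset\R^n$ is the set of standard parts of its points.
\end{notation}

We use the following consequences of the Marker--Steinhorn theorem \cite{MS}; see
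\cite{Dries2,Mar}. Hausdorff limits of members of a definable family are definable.
If $Z\subset\K^n$ is definable and $\R$-bounded, then $\st Z$ is compact and definable
in $\R_{\exp}$, and $\dim\st Z\le\dim Z$.

In particular, limit sets are definable. Since there are finitely many shapes of a
given size, being a limit set of size $s$ is a first-order condition on the
parameters of a definable family. We define \emph{limit sets over $\K$} to be the
definable sets satisfying this condition in $\K$. Lemmas \ref{lem:formula} and
\ref{lem:penalty} then hold over $\K$ by transfer.

If $Z$ is an $\R$-bounded limit set of size $s$ over $\K$, then $\st Z$ is a limit set of
size $s$. Indeed, if $Z$ is non-empty, it is at infinitesimal Hausdorff distance from
$(\st Z)^*$. So for each real $\delta>0$ there is an exponential set of size $s$ over $\K$
within $\delta$ of $(\st Z)^*$, and this statement transfers to $\R$.

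\subsection{Barriers}

\begin{definition}
A \emph{barrier} is an $\R$-bounded limit set $Z\subset\K^n$ with $Z\cap\R^n=\emptyset$.
A \emph{path} is a continuous definable map $\alpha:[0,1]\to\R^n$. It \emph{avoids} $Z$
if the image of $\alpha^*$ is disjoint from $Z$.
\end{definition}

If $Z$ is a barrier, then
\begin{equation}\label{eq:dim}
\dim\st Z<n.
\end{equation}
To see this, note that a point $x\in\st Z$ is not in $Z$. The segment joining $x$ to an
infinitely near point of $Z$ therefore meets the boundary $\partial Z$. Hence
$\st Z=\st\partial Z$, and $\dim\partial Z<n$.

\begin{lemma}\label{lem:barrier}
Let $H\subset\R^n\times\R$ be a limit set of size $s$ whose fibers $H(y)$ are all finite.
There is a barrier $B(H)\subset\K^n$ of size $O(s)$ with the following property. If a
path $\alpha$ avoids $B(H)$, then the cardinality of $H(\alpha(t))$ is constant, and its
elements, taken in increasing order, are continuous functions of $t$.
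\end{lemma}

\begin{proof}
We may assume that $H$ is non-empty. Fix a positive infinitesimal $\gamma\in\K$ and put
\[
B_1=\{y\mid\exists z\ \ (y,z)\in H^*\wedge(y,z+\gamma)\in H^*\}.
\]
For real $y$, the fiber $H^*(y)$ equals the finite set $H(y)\subset\R$. So $B_1$ has no
real point, and by Lemma \ref{lem:formula} it is a barrier of size $O(s)$.

Apply Lemma \ref{lem:penalty} to $H^*$ with $\delta=\gamma$. Write $x(v)=(y(v),z(v))$
and set
\[
G(y,v)=|y-y(v)|^2+3\gamma^2\Phi(v)/\eps.
\]
For each $y$, the definable function $G(y,\cdot)$ has finitely many critical values. By
saturation there is $\tau\in(2\gamma^2,3\gamma^2)$ which is not a critical value of
$G(y,\cdot)$ for any real $y$. The inequality $G(y,v)\le\tau$ forces
$|y-y(v)|<2\gamma$ and $\Phi(v)\le\eps$. Hence
\begin{equation}\label{eq:near}
G(y,v)\le\tau\quad\Longrightarrow\quad
\operatorname{dist}\bigl((y,z(v)),H^*\bigr)\le3\gamma .
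\end{equation}
Let
\[
B_2=\{y\mid\exists v\ \ G(y,v)=\tau\wedge\nabla_vG(y,v)=0\}.
\]
This is an exponential set of size $O(s)$ without real points. It is closed because
$\Phi$ is proper, and $\R$-bounded by \eqref{eq:near}. Thus $B(H)=B_1\cup B_2$ is a
barrier of size $O(s)$.

Suppose that $\alpha$ avoids $B(H)$. Consider the positive differences of two elements of
$H(\alpha(t))$, for $t\in[0,1]$. They form a definable subset of $\R$ whose extension
does not contain $\gamma$. By o-minimality they are bounded below by a real number $g>0$.

Fix real numbers $t_0\in[0,1]$, $z_0\in H(\alpha(t_0))$ and $c\in(0,g/2)$. Since $H$ is
closed, there is a closed interval $I$, a neighborhood of $t_0$ in $[0,1]$, such that
\begin{equation}\label{eq:walls}
z_0\pm c\notin H(\alpha(t))\qquad\text{for all } t\in I.
\end{equation}
We claim that $H(\alpha(t))$ meets $[z_0-c,z_0+c]$ for every $t\in I$. Suppose that this
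fails at $t_1\in I$, and consider the continuous definable function
\[
\mu(t)=\min\{G(\alpha^*(t),v)\ :\ |z(v)-z_0|\le c\},\qquad t\in I^*.
\]
Lemma \ref{lem:penalty}(1) gives $\mu(t_0)\le\gamma^2<\tau$, and \eqref{eq:near} gives
$\mu(t_1)>\tau$. So $\mu(t)=\tau$ for some $t\in I^*$. Let $v$ attain this minimum. By
\eqref{eq:near} we have $\st z(v)\in H(\alpha(\st t))$, and then \eqref{eq:walls} shows that
$|z(v)-z_0|<c$. Thus $v$ is an unconstrained local minimum of $G(\alpha^*(t),\cdot)$, and
$\alpha^*(t)\in B_2$. This contradiction proves the claim.

Now let $t$ be close to $t_0$. Each element of $H(\alpha(t_0))$ has an element of
$H(\alpha(t))$ within distance $c$, and only one because $2c<g$. Since $H$ is compact,
$H(\alpha(t))$ has no other elements. As $c$ can be arbitrarily small, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tower}]
We construct barriers $Z_j\subset\K^j$ for $j=k,\dots,1$, beginning with
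\[
Z_k=\bigcup_{i}B(A_i\times\{0\}),
\]
which has size $O(s)$. Given $Z_j$, put $H_j=\st Z_j$. By \eqref{eq:dim} and the good
directions lemma \cite[Chapter 7, \S4]{Dries}, there is a direction such that every line
with that direction meets $H_j$ in a finite set. Make it the direction of the $j$-th axis
by a real linear change of the first $j$ coordinates. Apply this change to the $A_i$ and
to all sets constructed so far. It commutes with the projections $\R^l\to\R^{l-1}$ for
$l>j$, so it preserves the properties obtained at earlier steps. If $j\ge2$, let $\pi$ be
the projection to the first $j-1$ coordinates and put
\[
Z_{j-1}=B(H_j)\cup\pi(Z_j\cap H_j^*).
\]
Every point of $H_j^*$ above a real point is real, and hence is not in $Z_j$. So $Z_{j-1}$
is a barrier. If $Z_j$ had size $s_j$, then $Z_{j-1}$ has size $O(s_j+k^2)$. In the final
coordinates, each $H_j$ is therefore a limit set of size $2^{O(k)}s$.

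We show by induction on $j$ that $H_1,\dots,H_j$ is a tower, and that every path contained
in an element of $\C_j$ avoids $Z_j$. Observe first that a path disjoint from $H_j$ avoids
$Z_j$, because $\alpha^*(t)\in Z_j$ implies $\alpha(\st t)\in H_j$. This settles $j=1$, since
$H_1$ is finite and $Z_1$ has no real points.

Let $j\ge2$ and $C\in\C_{j-1}$. Any two points of $C$ are joined by a path in $C$, and all
paths in $C$ avoid $B(H_j)$. By Lemma \ref{lem:barrier}, the set $H_j$ is, over $C$, the
union of the graphs of definable functions $h_1<\dots<h_r$ which are continuous along
every path. They are continuous by curve selection. A path in one of the bands is
disjoint from $H_j$, so it avoids $Z_j$. A path in one of the graphs has its extension in
$H_j^*$, and its projection avoids $\pi(Z_j\cap H_j^*)$ by induction. So it also avoids $Z_j$.

Finally, a path in a cell avoids every $B(A_i\times\{0\})$. By Lemma \ref{lem:barrier},
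membership in $A_i$ is constant along it. Hence $A_i$ is a union of cells.
\end{proof}

\subsection{The topology of a tower}

\begin{lemma}\label{lem:regular}
The bounded cells of a tower form a regular CW complex. Moreover, the functions $h_i$
over a bounded $C\in\C_{j-1}$ extend continuously to $\overline C$.
\end{lemma}

\begin{proof}
We use induction on $j$. Let $C\in\C_{j-1}$ be bounded. By induction we may identify
$\overline C$ with a closed unit ball $D$ whose interior is $C$, and $\overline C$ is a union
of elements of $\C_{j-1}$.

Let $h$ be one of the functions over $C$, and let $y\in\partial D$. Small balls about $y$
have connected intersection with $C$, so the set of limit values of the bounded function
$h$ at $y$ is non-empty and connected. It lies in the finite set $H_j(y)$, so it is a
point. Thus $h$ extends continuously to $D$. Over each $C'\in\C_{j-1}$ contained in $D$,
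the graph of the extension is a connected subset of $H_j$. It is therefore one of the
graphs over $C'$.

It follows that the closure of a graph over $C$ is a ball and a union of elements of
$\C_j$. The closure of the band between consecutive functions $h<h'$ is
\[
\{(y,z)\mid y\in D,\ h(y)\le z\le h'(y)\},
\]
which is also a union of elements of $\C_j$. To see that it is a ball, let
$N=\{h=h'\}\subset\partial D$ and put
\[
g(y)=\min_{e\in N\cup\{0\}}(1-y\cdot e).
\]
This function is continuous, concave and non-negative on $D$, and it vanishes exactly on
$N$. The closed band and the convex body $\{(y,z)\mid y\in D,\ 0\le z\le g(y)\}$ are both
obtained from $D\times[0,1]$ by collapsing each segment over $N$ to a point. So they are
homeomorphic, and the open band corresponds to the interior of the convex body.
\end{proof}

\section{Proofs of Theorem \ref{thm:limits} and Theorem \ref{thm:main}}\label{sec:proofs}

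We first count finite limit sets, up to an equivalence which remembers the order of their
coordinates. We then encode a whole tower by one finite limit set.

\subsection{The finite case}

\begin{lemma}\label{lem:chambers}
Let $D$ be a compact zero set of a circuit of size $s$. The sum of the Betti numbers of $D$
is at most $2^{O(s^2)}$. If $\Delta\subset\R^p$, $p\ge2$, is a coordinate projection of $D$,
then $\R^p\setminus\Delta$ has at most $2^{O(p^2s^2)}$ connected components.
\end{lemma}

\begin{proof}
Introduce a variable for each node. Then $D$ becomes the solution set of $O(s)$ equations
of degree at most $2$ in at most $s$ variables and their exponentials. The first assertion
is Khovanski\u{\i}'s bound for such sets \cite{Kho,GV04}.

By Alexander duality, the number of components is $1+b_{p-1}(\Delta)$. By
\cite[Theorem 1]{GVZ},
\[
b_{p-1}(\Delta)\le\sum_{i+j=p-1}b_j(D_i),
\]
where $D_i$ is the fiber product of $i+1$ copies of $D$ over $\Delta$. Each $D_i$ in this sum
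is a compact zero set of a circuit of size $O(ps)$, so the first assertion applies to it.
\end{proof}

We say that two finite subsets of $\R^n$ have the same \emph{order type} if an increasing
bijection of $\R$, applied to all coordinates, maps one onto the other. The next proof
follows the discriminant method of \cite{BV}.

\begin{proposition}\label{prop:finite}
Let $n\le s$. A finite limit set of size $s$ in $\R^n$ has at most $2^{O(s^2)}$ points, and
such sets have at most $2^{O(s^4)}$ order types.
\end{proposition}

\begin{proof}
Let $E$ be a non-empty set of this kind. Choose $\kappa>0$ such that any two distinct numbers
occurring as coordinates of points of $E$ differ by more than $2\kappa$. Apply Lemma
\ref{lem:penalty} with $\delta=\kappa/4$. The set $\{\Phi\le\eps\}$ is the disjoint union of
the compact sets
\[
W_e=\{v\ :\ \Phi(v)\le\eps,\ |x(v)-e|\le\kappa/4\},\qquad e\in E,
\]
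and each $W_e$ contains a zero of $\Phi$. For every sufficiently small vector $b$, the minimum
of $\Phi(v)-b\cdot v$ on $W_e$ is attained where $\Phi<\eps/2$. At such a point $\nabla\Phi=b$.
By Sard's theorem we may take $b$ to be a regular value of $\nabla\Phi$, so that $\nabla\Phi=b$
has finitely many solutions in $\{\Phi\le\eps\}$. Choose $\tau\in(\eps/2,\eps)$ different from
the values of $\Phi$ at these solutions.

Let $\theta\in\R^p$, $p=O(s)$, be the vector consisting of the constants of $F$ and of
$\rho,b,\tau,\kappa$. Put
\[
\Sigma_\theta=\{v\mid\nabla\Phi(v)=b,\ \Phi(v)\le\tau\}.
\]
This finite set meets every $W_e$. After adding a slack variable for the inequality, Lemma
\ref{lem:chambers} gives $|E|\le|\Sigma_\theta|\le2^{O(s^2)}$. For $v\in W_e$, $v'\in W_{e'}$ and
$1\le i,l\le n$, the difference $x_l(v')-x_i(v)$ is never equal to $\kappa$, and
\begin{equation}\label{eq:relation}
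x_l(v')-x_i(v)>\kappa\quad\Longleftrightarrow\quad e'_l>e_i.
\end{equation}
So the order type of $E$ is determined by the isomorphism class of the finite set
$\Sigma_\theta$ equipped with the $n^2$ binary relations on the left of \eqref{eq:relation}.

Now take finitely many sets $E$ of different order types for which the circuits $F$ have the
same shape. Let $L\subset\R^p$ be a closed ball containing their parameters $\theta$ in its
interior. The formula for $\Sigma_\theta$ makes sense for all $\theta\in L$. By \eqref{eq:Phi},
the set
\[
\Sigma=\{(\theta,v)\mid\theta\in L,\ v\in\Sigma_\theta\}
\]
is compact. Let $\Delta$ be the union of $\partial L$ and the set of $\theta\in L$ for which there
are $v,v'\in\Sigma_\theta$ satisfying one of the following conditions:
\begin{itemize}
\item $\Phi(v)=\tau$;
\item $\nabla_v(u\cdot\nabla\Phi(v))=0$ for some unit vector $u$;
\item $\lambda'-\lambda=\kappa$ for some coordinate $\lambda$ of $x(v)$ and some coordinate
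$\lambda'$ of $x(v')$.
\end{itemize}
By Lemma \ref{lem:formula}(1), $\Delta$ is an exponential set of size $O(s)$. The witnesses for
its quantifiers can be chosen in a bounded set. After adding one variable and the equation of
a large sphere, $\Delta$ is therefore the projection of a compact zero set of a circuit of size
$O(s)$.

None of the chosen parameters lies in $\Delta$. Over the open set $L\setminus\Delta$, the
projection of $\Sigma$ is a proper local homeomorphism, hence a finite covering. The relations
on the left of \eqref{eq:relation} are locally constant there. So the chosen parameters lie in
different components of $\R^p\setminus\Delta$, and by Lemma \ref{lem:chambers} their number is at
most $2^{O(s^4)}$. Summing over the $2^{O(s^2)}$ shapes completes the proof.
\end{proof}

\subsection{The general case}
Fix a tower $H_1,\dots,H_k$, and write $x_{<j}=(x_1,\dots,x_{j-1})$. Let $S$ be the set of
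$x'\in\R^k$ such that, for each $j$,
\[
x'_j=(z+z')/2\quad\text{for some } z,z'\in H_j(x'_{<j}).
\]
This set is finite and meets every bounded cell. For $0<\delta<1$ and $\kappa>0$, let $M$ be the
set of pairs $(x,x')\in\R^k\times S$ such that $|x-x'|\le\kappa$ and, for each $j$,
\begin{equation}\label{eq:sample}
x_j=(1-\delta)z+\delta z'\quad\text{for some } z,z'\in H_j(x_{<j})\cup\{x'_j\}.
\end{equation}
The set $M$ is finite and contains $(x',x')$ for all $x'\in S$.

\begin{lemma}\label{lem:incidence}
One can choose $\kappa$ and $\delta$ so that, for all bounded cells $C$ and $C'$,
\[
C'\subset\overline C\quad\Longleftrightarrow\quad M\cap(C\times C')\ne\emptyset.
\]
\end{lemma}

\begin{proof}
Take $\kappa$ smaller than every non-zero distance from a point of $S$ to a cell. If
$(x,x')\in M\cap(C\times C')$, then $x'\in\overline C$. Hence $C'\subset\overline C$ by Lemma
\ref{lem:regular}.

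Conversely, let $x'\in S\cap\overline C$. We construct $x=x(\delta)\in C$ satisfying
\eqref{eq:sample}, one coordinate at a time. If the projection of $C$ to $\R^j$ is the graph of
$h$, put $x_j=h(x_{<j})$. If it is the band between $h<h'$, evaluate these functions at $x_{<j}$
and put
\[
x_j=\begin{cases}
(1-\delta)h+\delta h' & \text{if } x'_j\le h,\\
x'_j & \text{if } h<x'_j<h',\\
(1-\delta)h'+\delta h & \text{if } x'_j\ge h'.
\end{cases}
\]
The functions extend continuously to $x'_{<j}$. Since $x'\in\overline C$, we have
$x'_j=h(x'_{<j})$ in the case of a graph, and $h(x'_{<j})\le x'_j\le h'(x'_{<j})$ in the case of a
band. Induction on $j$ now shows that $x(\delta)\to x'$ as $\delta\to0$. There are finitely many
pairs $(x',C)$, so any sufficiently small $\delta$ works for all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
Add to the list a closed ball $A_0$ containing all the $A_i$, and apply Proposition
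\ref{prop:tower}. In the new coordinates $A_0$ is an ellipsoid. By Lemma \ref{lem:regular} it is
a regular CW complex with subcomplexes $A_1,\dots,A_m$. Choose $M$ as in Lemma
\ref{lem:incidence}. Let $E\subset\R\times\R^k\times\R^k\times\R$ consist of the following points:
\[
\begin{array}{ll}
(0,0,0,i) & \text{for } i=1,\dots,k+m+2,\\
(1,x,x',0) & \text{for } (x,x')\in M,\\
(1+j,x,x',z) & \text{for } (x,x')\in M,\ 1\le j\le k,\ z\in H_j(x_{<j}),\\
(k+2+l,x,x',0) & \text{for } (x,x')\in M,\ 0\le l\le m,\ x\in A_l.
\end{array}
\]
This finite set is defined by a positive existential formula with bounded variables, in which the
condition $(x,x')\in M$ is written once. Each $H_j$ then occurs five times and each $A_l$ once. By
Lemma \ref{lem:formula}(2), $E$ is a limit set of size $2^{O(k)}s$. The number of bounded cells is
at most $|S|\le|E|$, so Proposition \ref{prop:finite} gives (1).

For (2), it suffices by the same proposition to show that, for given $m$, the order type of $E$
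determines the list up to a homeomorphism of $\R^k$. Mark the objects attached to a second list
with a tilde, and let $\varphi$ be an increasing bijection of $\R$ with
$\varphi(E)=\widetilde E$. The least first coordinate in both sets is $0$, so $\varphi(0)=0$. The
points in the first row then show that $\varphi$ fixes $1,\dots,k+m+2$. Hence
$\varphi(M)=\widetilde M$. Moreover, for every $x$ in the first projection of $M$, which contains $S$,
\begin{equation}\label{eq:phi}
\varphi\bigl(H_j(x_{<j})\bigr)=\widetilde H_j(\varphi(x)_{<j}),\qquad
x\in A_l\Longleftrightarrow\varphi(x)\in\widetilde A_l .
\end{equation}

Define the \emph{address} of a point $x\in\R^k$ to be the sequence of integers
\[
\#\{z\in H_j(x_{<j})\mid z<x_j\}+\#\{z\in H_j(x_{<j})\mid z\le x_j\},\qquad 1\le j\le k.
\]
Two points lie in the same cell exactly when they have the same address. By \eqref{eq:phi},
$\varphi$ preserves the addresses of the points occurring in $M$, and these points meet every
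bounded cell. The same holds for $\varphi^{-1}$. Matching addresses therefore gives a bijection from
the cells of $A_0$ to those of $\widetilde A_0$, which takes the cells of $A_l$ to those of
$\widetilde A_l$. By Lemma \ref{lem:incidence} it is an isomorphism of face posets.

An isomorphism between the face posets of regular CW complexes is realized by a homeomorphism taking
each cell to its partner: one extends over the cells in order of dimension, by coning. We obtain a
homeomorphism $A_0\to\widetilde A_0$ taking each $A_l$ to $\widetilde A_l$. It extends radially to
$\R^k$.
\end{proof}

\subsection{Polynomials of bounded additive complexity}

\begin{lemma}\label{lem:additive}
Let $P\in\R[X_1,\dots,X_k]$ have additive complexity at most $a$, and let $B\subset\R^k$ be a closed
ball. Then $B\cap\{P\ge0\}$ is a limit set of size $O((a+1)(a+k))$.
\end{lemma}

\begin{proof}
Let $U$ be the dense open set on which the $X_i$, and the successively evaluated $Q_j$, are all
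non-zero. On $U$ write each of these quantities as $\sigma e^{\ell}$, using new variables
$\sigma,\ell$ with $\sigma^2=1$. A Laurent monomial in them is the exponential of a linear form in the
variables $\ell$, multiplied by those $\sigma$ whose exponents are odd. It is computed with $O(a+k)$
nodes, since the exponents enter only as constants. Thus, for $\eps>0$,
\[
Z_\eps=B\cap U\cap\{P\ge-\eps\}
\]
is an exponential set of the stated size. Its closure lies between $B\cap\{P\ge0\}$ and
$B\cap\{P\ge-\eps\}$. Letting $\eps\to0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(P_1,\dots,P_m)$ be a list with $m\le k+a$ and additive complexities $a_i$, where
$\sum a_i\le a$. Apply Hardt's triviality theorem \cite[Chapter 9]{Dries} to the function $|x|$. It
gives a homeomorphism of $\R^k$ onto the interior of a large closed ball $B$ which preserves the signs
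of all the $P_i$. Hence the topological type of the list is determined by the homeomorphism class of
the list of sets
\[
B,\qquad B\cap\{P_i\ge0\},\qquad B\cap\{-P_i\ge0\}\qquad(1\le i\le m).
\]
By Lemma \ref{lem:additive} these are limit sets of total size
\[
O\Bigl(k+\sum_i(a_i+1)(a_i+k)\Bigr)=O\bigl((a+k)^2\bigr).
\]
Theorem \ref{thm:limits}(2) gives $\log T(k,a)\le2^{O(k)}(a+k)^8\le2^{O(k)}a^8$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), write the formula without negations, using atoms $\pm P\ge0$ and $\pm P>0$. This at most
doubles the number of occurrences of each polynomial. Replace each strict atom $\pm P>0$ by
$\pm P-\eps\ge0$. By Lemmas \ref{lem:additive} and \ref{lem:formula}(2), the new formula defines, within
any closed ball, a limit set of size $O((a+k)^2)$. As $\eps\to0$, these sets increase to the part of the
original set in that ball. A Hausdorff limit of limit sets of size $s$ is again a limit set of size $s$.
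So all the limits in (1) have size $O((a+k)^2)$, and Theorem \ref{thm:limits}(2) applies.

For (2), let $A\subset\R^k$ be non-empty, so that $k\le s$. The secant directions of $A$ form a definable
set of dimension at most $2d$. Hence a generic linear map $\R^k\to\R^{2d+1}$ is injective on $A$. The
image is homeomorphic to $A$ and is a limit set of size $O(ds)$. Now apply Theorem \ref{thm:limits}(2) in
$\R^{2d+1}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
We use the formulas with alternating quantifiers of Davenport and Heintz \cite{DH}. Each quantifier is
replaced by a closure operation, which homeomorphisms respect.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $n=2m$. Put $D_i=[-1,1]$ for odd $i$, $D_i=\{0,1\}$ for even $i$, and
\[
\Omega_i=[-1,1]\times D_1\times\dots\times D_i\qquad(0\le i\le n).
\]
For $(x,w_1,\dots,w_n)\in\Omega_n$, define $(u_0,v_0)=(x,0)$ and
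\[
(u_j,v_j)=w_{2j}\,(u_{j-1},w_{2j-1})+(1-w_{2j})\,(w_{2j-1},v_{j-1})\qquad(1\le j\le m).
\]
Let $f(u)=2u^2-1$ and $g_n=(v_m-f(u_m))^2$. Define $g_{i-1}$ on $\Omega_{i-1}$ as the minimum of $g_i$ over
$w_i\in D_i$ if $i$ is odd, and as the maximum if $i$ is even. These functions are continuous and
semi-algebraic. By descending induction, $g_{2j}=0$ exactly when $v_j=f^{\circ2^{m-j}}(u_j)$. So the zeros
of $g_0$ are the $2^{2^m}$ roots of the Chebyshev polynomial $f^{\circ2^m}$.

A semi-algebraic function has finitely many local extreme values. Choose $\eps>0$ which is not a local
extreme value of any $g_i$, and is so small that the zeros of $g_0$ lie in different components of
$\{g_0\le\eps\}$. Put $Y_i=\{g_i\le\eps\}$ and $Y'_i=\{g_i\ge\eps\}$. Each of these two sets is the closure
of the complement of the other in $\Omega_i$. If $\pi$ forgets $w_i$, then $Y_{i-1}=\pi(Y_i)$ for odd $i$,
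and $Y'_{i-1}=\pi(Y'_i)$ for even $i$.

Use coordinates $(x,t_1,y_1,\dots,t_n,y_n)$ on $\R^{4m+1}$. For $Y\subset\Omega_i$, let $\widehat Y$ be the
set defined by
\[
t_1,\dots,t_i>0,\qquad (x,y_1/t_1,\dots,y_i/t_i)\in Y,\qquad t_l=y_l=0\ \text{ for } l>i.
\]
Then $\widehat\Omega_i\cong\Omega_i\times(0,\infty)^i$, and for compact $Y\subset\Omega_i$ we have
\[
\overline{\widehat Y}\cap\widehat\Omega_{i-1}=\widehat{\pi(Y)}.
\]
Consequently $\widehat Y_0$ is obtained from $\widehat Y_n$ and the $\widehat\Omega_i$ by Boolean operations
and closures. The sets $\widehat Y_n$ and $\widehat\Omega_i$ are defined by sign conditions on
\[
1-x^2,\quad t_i,\quad y_i,\quad y_i\pm t_i,\quad
(t_1\cdots t_n)^N\bigl(g_n(x,y_1/t_1,\dots,y_n/t_n)-\eps\bigr),
\]
where $N$ is large enough to clear denominators. This list has length $O(m)$ and total additive complexity
$O(m)$. Every homeomorphism preserving its signs preserves $\widehat Y_0$.

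Append the polynomial $x-c$. The number of components of $\widehat Y_0$ which meet $\{x-c<0\}$ is an
invariant of the topological type of the extended list. As $c$ varies, it takes at least $2^{2^m}$ values.
Adding unused variables does not change this number.
\end{proof}

\end{document}
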